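\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newenvironment{defi}{\par\medskip\noindent{\sc Definition}. }{\par\medskip}
\newenvironment{notas}{\par\medskip\noindent{\sc Notations}. }{\par\medskip}

\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Q{\mathbb{Q}}
\def\cg{\mathcal{G}}
\def\pg{\mathcal{PG}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\bw{\mathbf{w}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Ordered weak K.A.M. solutions]{A short construction of ordered weak K.A.M. solutions for twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnaud and Zavidovique proved that an exact symplectic twist map has a family of weak K.A.M. solutions that is Lipschitz in the cohomology class and whose pseudographs are vertically ordered. We prove this theorem with the Banach and Ascoli theorems and no Aubry--Mather theory: the solutions of the discounted equations are already ordered, and order implies the Lipschitz estimate. From this family we then obtain short proofs of their results that
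\begin{itemize}
\item the full pseudographs fill the annulus;
\item two of them contain all the minimizing negative orbits with a given rotation number;
\item at most two such orbits start on the image of a vertical.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The minimizing orbits of an exact symplectic twist diffeomorphism (ESTwD) of the annulus $\A=\T\times\R$ were described by Aubry and Le Daeron \cite{ALD} and by Mather \cite{Mat1}, and the minimizing semi-orbits by Bangert \cite{Ban2}. The work of Katznelson and Ornstein \cite{KO} and Fathi's weak K.A.M. theory \cite{Fa} give another view of this dynamics, based on discontinuous graphs that are backward invariant.

Arnaud and Zavidovique \cite{AZ} connected these approaches. Their central theorem selects one weak K.A.M. solution in each cohomology class, in an ordered and Lipschitz way. They build the selection one rotation number at a time, from the Mather sets. In this note we build it for all classes at once, by carrying an order relation through the usual proof that weak K.A.M. solutions exist.

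\subsection{Main results}
Definitions are given in section \ref{Sselection}. For now, recall that the {\em pseudograph} $\cg(c+v')$ of a weak K.A.M. solution $v$ at cohomology $c$ is the graph of $c+v'$ over the points where $v'$ exists. Filling its jumps with closed vertical segments gives the {\em full pseudograph} $\pg(c+v')$. The main statement is \cite[Theorem 1.2]{AZ}.

\begin{theorem}\label{Tmain}
Let $f$ be a $C^1$ ESTwD of $\A$. There is a function $u:\T\times\R\to\R$ such that, with $u_c=u(\cdot,c)$,
\begin{enumerate}
\item $u_c(0)=0$ for every $c$;
\item $(\theta,c)\mapsto u_c'(\theta)$ is continuous on the set where it is defined;
\item $u_c$ is a weak K.A.M. solution at cohomology $c$; it is semi-concave, $\cg(c+u'_c)$ is backward invariant, and the negative orbits of its points are minimizing;
\item if $c\le c'$, then $c+u'_c\le c'+u'_{c'}$ wherever both sides exist;
\item $u$ is locally Lipschitz, and it is $1$-Lipschitz in $c$.
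\end{enumerate}
\end{theorem}

The proof is complete at the end of section \ref{Sselection}. The other two sections show that the geometric consequences of the theorem do not require Aubry--Mather sets either. The first of them is \cite[Theorem 1.3]{AZ}.

\begin{theorem}\label{Tfill}
There is a continuous non-decreasing surjection $\rho:\R\to\R$ such that the negative orbits starting on $\cg(c+u_c')$ have rotation number $\rho(c)$. Moreover,
\begin{enumerate}
\item $\pg(c+u'_c)$ depends continuously on $c$ for the Hausdorff distance;
\item the sets $\pg(c+u'_c)$, $c\in\R$, cover $\A$;
\item if $\rho(c)<\rho(c')$, then $\pg(c+u'_c)$ is strictly below $\pg(c'+u'_{c'})$ on every vertical.
\end{enumerate}
\end{theorem}

The last statement gathers \cite[Theorems 1.1, 1.4 and 1.5]{AZ}.

\begin{theorem}\label{Torbits}
Each minimizing negative orbit of $f$ has a rotation number. Let $\rho_0\in\R$ and $[a,b]=\rho^{-1}(\{\rho_0\})$.
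\begin{enumerate}
\item If $(\theta_k,r_k)_{k\le0}$ is a minimizing orbit with rotation number $\rho_0$, there is $c\in\{a,b\}$ such that $(\theta_0,r_0)\in\pg(c+u'_c)$ and $(\theta_k,r_k)\in\cg(c+u'_c)$ for all $k<0$.
\item If $\rho_0\notin\Q$, then $a=b$. If $\rho_0\in\Q$, then
$$\pg(a+u_a')\cap\pg(b+u_b')=\cg(a+u_a')\cap\cg(b+u_b'),$$
and this set is the union of the minimizing periodic orbits with rotation number $\rho_0$.
\item Every weak K.A.M. solution $v$ at cohomology $c\in[a,b]$ satisfies
$$\cg(c+v')\subset\cg(a+u_a')\cup\cg(b+u_b'),$$
and hence the same inclusion holds for the closures.
\item For $\theta\in\T$, the curve $f(\{\theta\}\times\R)$ contains at most two points whose negative orbit is minimizing with rotation number $\rho_0$, and at most one if $\rho_0\notin\Q$.
\end{enumerate}
\end{theorem}

\subsection{Comments and related results}
The three theorems are those of \cite{AZ}; the contribution of this note lies in the proofs.

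\begin{itemize}
\item The proof of {\bf Theorem \ref{Tmain}} in \cite{AZ} (see also \cite{AZ0}) first orders the pseudographs with distinct rotation numbers. It deduces that solutions are unique at the ends of each interval $\rho^{-1}(\{\rho_0\})$. Inside the interval, it interpolates on the Mather set, extends to the circle by the Ma\~n\'e potential, and identifies the extension with a limit of Lax--Oleinik iterates. The account in \cite[Section 5.5]{Za} also goes through uniqueness at the ends. Zhang \cite{Zh} uses the structure of the Aubry sets to get a family that is $\frac12$-H\"older after a change of parameter. Our proof uses none of these steps, and it does not assume that weak K.A.M. solutions exist.

\item Its two ingredients are known. The discounted approximation goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. The elementary Lemma \ref{Lorder}, proved again below, is \cite[Lemma 2.4]{AZ}, where it serves in the last step of the construction. The point here is that discounting respects the order of that lemma, so that the rest of the construction can be dropped. For viscous conservation laws there is a similar ordered family of stationary solutions, indexed by their mean \cite{Da}. Deducing a Lipschitz bound from order and a prescribed mean is reminiscent of \cite{CT}.

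\item The limits of the discounted solutions, which exist by \cite{DFIZ}, are studied in \cite[Appendix A.2]{AZ}. It is shown there that they may be discontinuous in $c$, and that they give a continuous selection once they are normalized at $0$. That argument relies on uniqueness at the ends of the intervals and on the description of the limit by Mather measures. We make the estimates before passing to the limit, and need only a convergent subsequence.

\item For {\bf Theorem \ref{Tfill}}, a connectedness argument on one vertical replaces the plane topology of \cite{AZ}. Rotation numbers come from Poincar\'e's classical argument; see \cite{DS,Zh} for related uses of circle dynamics.

\item Point (1) of {\bf Theorem \ref{Torbits}} is proved by one argument for all rotation numbers, whereas \cite{AZ} treats the rational and irrational cases separately. The existence of the rotation number is due to Bangert \cite{Ban2}. The equality $a=b$ for $\rho_0\notin\Q$ is due to Mather \cite{Mat2} and Bangert \cite{Ban2}, and Bernard \cite{Be} gave a short proof. The Sard type argument that we use for it is in the spirit of \cite{Mas}, and we claim no novelty there.
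\end{itemize}

\subsection{Content of the sections}
Theorems \ref{Tmain}, \ref{Tfill} and \ref{Torbits} are proved in sections \ref{Sselection}, \ref{Sfill} and \ref{Sorbits} respectively. Apart from the existence of a generating function, only textbook analysis is used without proof. We do not revisit the results of \cite{AZ} on $C^0$-integrability, nor its counterexamples.

\section{Weak K.A.M. solutions and proof of Theorem \ref{Tmain}}\label{Sselection}

\subsection{The setting}
Let $\T=\R/\Z$. An ESTwD is a $C^1$ diffeomorphism $f$ of $\A$, isotopic to the identity, such that $f^*(r\,d\theta)-r\,d\theta$ is exact and, for a lift $F=(F_1,F_2)$ to $\R^2$, each $F_1(x,\cdot)$ is an increasing diffeomorphism of $\R$. We fix $F$. As recalled in \cite[Section 2.1]{AZ}, it has a $C^2$ generating function $S:\R^2\to\R$, which means that
\begin{enumerate}
\item[(S1)] $S(y+1,x+1)=S(y,x)$;
\item[(S2)] $S(y,x)/|x-y|\to+\infty$ as $|x-y|\to\infty$;
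\item[(S3)] $y\mapsto\partial_2S(y,x)$ and $x\mapsto\partial_1S(y,x)$ are decreasing diffeomorphisms of $\R$;
\item[(S4)] $F(y,s)=(x,r)$ if and only if $s=-\partial_1S(y,x)$ and $r=\partial_2S(y,x)$.
\end{enumerate}
Integrating $\partial_2S(y',\cdot)<\partial_2S(y,\cdot)$ over $[x,x']$ gives Aubry's inequality
\begin{equation}\label{Eaubry}
S(y,x)+S(y',x')<S(y,x')+S(y',x)\qquad\text{if } y<y' \text{ and } x<x'.
\end{equation}

A sequence of reals $\bx=(x_k)$ is {\em minimizing} if each of its finite segments minimizes the action $\sum S(x_{k-1},x_k)$ among the segments with the same length and ends. Put $r_k=\partial_2S(x_{k-1},x_k)$. By (S4), stationarity of the action says that $(x_k,r_k)$ is an orbit of $F$. This orbit and its projection to $\A$ are also called minimizing. Unless otherwise stated, sequences are indexed by $k\le0$. We then say that $\bx$ {\em ends} at $x_0$ with {\em momentum} $r(\bx)=r_0$; these two numbers determine $\bx$. The {\em rotation number} of $\bx$ is $\lim_{k\to-\infty}x_k/k$, if it exists.

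\begin{notas}
Functions on $\T$ are identified with $1$-periodic functions on $\R$. We set $\ell_c(x)=cx$ and $E_c=\ell_c+C^0(\T,\R)$. For $U=\ell_c+v\in E_c$, the Lax--Oleinik operators are
$$TU(x)=\inf_{y\in\R}\big(U(y)+S(y,x)\big),\qquad T^cv(x)=\inf_{y\in\R}\big(v(y)+S(y,x)+c(y-x)\big),$$
so that $T(\ell_c+v)=\ell_c+T^cv$.
\end{notas}

\begin{defi}
A function $v\in C^0(\T,\R)$ is a {\em weak K.A.M. solution at cohomology $c$} if $v-T^cv$ is constant. We then call $U=\ell_c+v$ a {\em solution of class $c$}.
\end{defi}

The operator $T^c$ preserves pointwise inequalities and commutes with adding constants, so it is $1$-Lipschitz for the uniform norm. Iterating it on two weak K.A.M. solutions shows that the constant $v-T^cv$ depends only on $c$. It is denoted by $\alpha(c)$.

\subsection{Classical facts on weak K.A.M. solutions}
This subsection is standard (see \cite{GT,Za}); proofs are included for completeness.

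A function $U:\R\to\R$ is {\em $K$-semi-concave} if $U(x)-\frac K2x^2$ is concave. It is then differentiable outside a countable set, and its one-sided derivatives $U'_+\le U'_-$ are the one-sided limits of $U'$. The interval $\partial U(x)=[U'_+(x),U'_-(x)]$ is the set of $r$ such that
\begin{equation}\label{Esuper}
\forall t\in\R,\qquad U(t)\le U(x)+r(t-x)+\tfrac K2(t-x)^2.
\end{equation}
Let $\varphi$ be $C^1$. If $U-\varphi$ has a maximum at $x$, then $\varphi'(x)\in\partial U(x)$. If it has a minimum at $x$, then $U$ is differentiable at $x$. For $U=\ell_c+v$, the sets $\cg(c+v')$ and $\pg(c+v')$ are the projections to $\A$ of the graphs of $U'$ and of $\partial U$.

\begin{lemma}\label{Lreg}
For every $C>0$ there is $K>0$ such that $TU$ is $K$-Lipschitz and $K$-semi-concave whenever $U\in E_c$ and $|c|\le C$. The infimum defining $TU(x)$ is attained.
\end{lemma}

\begin{proof}
In the formula for $T^cv(x)$, move $y$ by an integer into $[x,x+1]$. This does not change $v(y)$, and it makes $S(y,x)+c(y-x)$ smaller than a constant that depends only on $C$. By (S2), the infimum can therefore be restricted to $|y-x|\le R$, with $R=R(C)$. So on an interval $I$ of length $1$, $TU$ is the minimum of the functions $U(y)+S(y,\cdot)$ with $\operatorname{dist}(y,I)\le R$. It suffices to take for $K$ a bound of $|\partial_2S|$ and $|\partial^2_{22}S|$ on the strip $|y-x|\le R+1$.
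\end{proof}

If $U$ is a solution of class $c$, we set
$$D_U(y,x)=U(y)+S(y,x)+\alpha(c)-U(x)\ge0.$$
Note that $D_U(y+1,x+1)=D_U(y,x)$. A sequence {\em calibrates} $U$ if $D_U(x_{k-1},x_k)=0$ for all $k$. Since $\min_yD_U(y,x)=0$, every point is the end of such a sequence. Calibrating sequences are minimizing, because the sum of $D_U$ along a segment differs from its action by a quantity that depends only on its length and ends.

\begin{lemma}\label{Lcal}
Let $U$ be a solution. If $\bx$ calibrates $U$, then $r_0\in\partial U(x_0)$, and for $k<0$ the derivative $U'(x_k)$ exists and equals $r_k$. Conversely, for every $x$, each endpoint of $\partial U(x)$ is the momentum of a calibrating sequence that ends at $x$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lreg}, $U$ is semi-concave. The function $U-S(x_{k-1},\cdot)$ has a maximum at $x_k$, so $r_k\in\partial U(x_k)$. For $k<0$, the function $U+S(\cdot,x_{k+1})$ has a minimum at $x_k$, so $U'(x_k)$ exists.

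If $U'(x)$ exists, it follows that any calibrating sequence ending at $x$ has momentum $U'(x)$. The set of points of $\R^2$ whose negative orbit projects to a calibrating sequence is closed. As it contains the graph of $U'$, it contains the points $(x,U'_\pm(x))$.
\end{proof}

\subsection{Proof of Theorem \ref{Tmain}}
We write $U\preceq V$ when {\em $V-U$ is non-decreasing}. This relation ignores additive constants, and it is preserved by convex combinations and pointwise limits.

\begin{lemma}\label{Lorder}
If $U\in E_c$, $V\in E_{c'}$ and $U\preceq V$, then $TU\preceq TV$.
\end{lemma}

\begin{proof}
Let $x<x'$. Choose $y$ and $y'$ that realize $TU(x)$ and $TV(x')$, so that
$$TU(x)+TV(x')=U(y)+V(y')+S(y,x)+S(y',x').$$
If $y\le y'$, exchange $y$ and $y'$ in the first two terms of the right-hand side; as $U\preceq V$, the sum does not increase. If $y>y'$, exchange them in the last two terms; by \eqref{Eaubry}, the sum decreases. In both cases the new sum is at least $TU(x')+TV(x)$, by the definition of $T$. Hence $(TV-TU)(x')\ge(TV-TU)(x)$.
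\end{proof}

\noindent{\em The discounted solutions are ordered.}
Fix $\lambda\in(0,1)$. The map $v\mapsto T^c(\lambda v)$ is a contraction of $C^0(\T,\R)$, so its iterates starting from $0$ converge to its fixed point $v^\lambda_c$. Let $c\le c'$. Then $\ell_c\preceq\ell_{c'}$. Taking a convex combination with this relation, and then applying Lemma \ref{Lorder}, we get
\begin{align*}
\ell_c+v\preceq\ell_{c'}+w\quad&\Longrightarrow\quad\ell_c+\lambda v\preceq\ell_{c'}+\lambda w\\
&\Longrightarrow\quad\ell_c+T^c(\lambda v)\preceq\ell_{c'}+T^{c'}(\lambda w).
\end{align*}
We iterate from $v=w=0$ and pass to the limit. The functions $u^\lambda_c=v^\lambda_c-v^\lambda_c(0)$ therefore satisfy
\begin{equation}\label{Edisc}
\ell_c+u^\lambda_c\preceq\ell_{c'}+u^\lambda_{c'}\qquad\text{and}\qquad u^\lambda_c=T^c(\lambda u^\lambda_c)-T^c(\lambda u^\lambda_c)(0).
\end{equation}

\medskip\noindent{\em Order implies the Lipschitz estimate.}
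On $[0,1]$, both functions $\ell_{c'-c}+u^\lambda_{c'}-u^\lambda_c$ and $\ell_{c'-c}$ are non-decreasing and go from $0$ to $c'-c$. Hence their difference satisfies
\begin{equation}\label{Elip}
\|u^\lambda_{c'}-u^\lambda_c\|_\infty\le c'-c.
\end{equation}

\medskip\noindent{\em Passing to the limit.}
By Lemma \ref{Lreg}, $u^\lambda_c$ is $(K+C)$-Lipschitz for $|c|\le C$, and it vanishes at $0$. Together with \eqref{Elip}, this allows us to apply the Ascoli theorem. Along some sequence $\lambda\to1$, the functions $(\theta,c)\mapsto u^\lambda_c(\theta)$ converge locally uniformly on $\T\times\R$ to a locally Lipschitz function $u$. The relations \eqref{Edisc} and \eqref{Elip} pass to the limit. Thus every $u_c$ is a weak K.A.M. solution at cohomology $c$, and points (1), (4) and (5) hold. The rest of point (3) is given by Lemmas \ref{Lreg} and \ref{Lcal}.

Finally, set $U_c=\ell_c+u_c$. As $K$ is locally uniform in $c$, the intervals $\partial U_c(x)$ are locally bounded in $(x,c)$, and taking limits in \eqref{Esuper} shows that
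\begin{equation}\label{Eclosed}
\{(x,c,r)\in\R^3:\ r\in\partial U_c(x)\}\quad\text{is closed.}
\end{equation}
So if $(x_n,c_n)\to(x,c)$ and the derivatives exist at all these points, the bounded sequence $U'_{c_n}(x_n)$ has $U'_c(x)$ as its only limit point. This is point (2).\qed

\section{Full pseudographs and proof of Theorem \ref{Tfill}}\label{Sfill}

We keep the notation $U_c=\ell_c+u_c$ and write $D_c$ for $D_{U_c}$.

\subsection{Rotation numbers}
We need two classical non-crossing properties; compare \cite{Ban} and \cite[Lemma 2.1]{AZ}.

\begin{lemma}\label{Lcross}
Let $\bx$ and $\by$ be minimizing sequences. Then $x_k<y_k$ for all $k<0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $x_0<y_0$ and both sequences calibrate the same solution $U$;
\item[(b)] $x_0=y_0$ and $r(\bx)>r(\by)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x_{-1}>y_{-1}$, then \eqref{Eaubry} gives $D_U(y_{-1},x_0)+D_U(x_{-1},y_0)<0$, which is impossible. If $x_{-1}=y_{-1}$, both orbits pass through $(x_{-1},U'(x_{-1}))$, which contradicts $x_0\neq y_0$. So $x_{-1}<y_{-1}$, and we conclude by induction.

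(b) By (S3), $x_{-1}<y_{-1}$. Suppose that $x_n>y_n$ for some $n$. On the indices $n\le k\le0$, the segments $\min(\bx,\by)$ and $\max(\bx,\by)$ have the ends of $\by$ and of $\bx$ respectively. By \eqref{Eaubry}, their total action is at most that of $\bx$ and $\by$. Thus $\min(\bx,\by)$ is minimizing, and comes from an orbit. It agrees with $\bx$ at $-1$ and $0$, hence at $n$, a contradiction. So $\bx\le\by$. If now $x_k=y_k$ for some $k<0$, then by (S3) and (S4) the inequalities $x_{k-1}\le y_{k-1}$ and $x_{k+1}\le y_{k+1}$ give opposite inequalities between the momenta at time $k$. The two orbits then coincide, which is excluded.
\end{proof}

\begin{propos}\label{Prot}
The function $\alpha$ is convex and $C^1$, and $\rho=\alpha'$ is onto. If $\bx$ calibrates any solution of class $c$, then
\begin{equation}\label{Erot}
\forall k\le0,\qquad|x_k-x_0-k\rho(c)|\le1.
\end{equation}
\end{propos}

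\begin{proof}
Let $U$ be a solution of class $c$. Let $m_n$ and $M_n$ be the infimum and the supremum of $x_0-x_{-n}$ over the sequences that calibrate $U$. Two such sequences can be translated by integers so that $x_0<y_0\le x_0+1$, and then $y_0-y_{-n}<x_0-x_{-n}+1$ by Lemma \ref{Lcross}(a). So $m_n$ and $M_n$ are finite and $M_n\le m_n+1$. As $(M_n)$ is subadditive and $(m_n)$ is superadditive, $\inf M_n/n=\sup m_n/n$. This number $\rho_U$ satisfies \eqref{Erot} in place of $\rho(c)$.

Let $\bx$ calibrate $U$, let $c'\in\R$, and put $W=U_{c'}-U\in E_{c'-c}$. Then
$$0\le\sum_{-n<k\le0}(D_{c'}-D_U)(x_{k-1},x_k)=W(x_{-n})-W(x_0)+n\big(\alpha(c')-\alpha(c)\big).$$
Dividing by $n\to\infty$, we find $\alpha(c')-\alpha(c)\ge\rho_U\,(c'-c)$. So $\alpha$ is convex, hence continuous, and $\rho_U$ is a subgradient of $\alpha$ at $c$.

Since $D_c$ is continuous in $c$ and the momenta are locally bounded, we have the following compactness property.
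\begin{itemize}
\item[$(*)$] If $c_j\to c$ and $\bx^j$ calibrates $U_{c_j}$ and ends at a fixed point $t$, then a subsequence of $(\bx^j)$ converges termwise to a sequence that calibrates $U_c$.
\end{itemize}
Along this subsequence, $\limsup|\rho_{U_{c_j}}-\rho_{U_c}|\le2/|k|$ for every $k<0$, by the first paragraph. Hence $c\mapsto\rho_{U_c}$ is continuous. A convex function with a continuous choice of subgradients is $C^1$, and so $\rho_U=\alpha'(c)$ for every solution $U$ of class $c$.

Finally, $D_c(0,n)\ge0$ reads $\alpha(c)\ge nc-S(0,n)$ for $n\in\Z$. So $\alpha$ is superlinear and $\alpha'$ is onto.
\end{proof}

\subsection{Proof of Theorem \ref{Tfill}}
The first assertion follows from Lemma \ref{Lcal} and Proposition \ref{Prot}.

(1) Let $c,c'\in[-C,C]$, $\delta=|c-c'|$ and $p\in\partial u_c(x)$. Let $t$ maximize $u_{c'}(t)-p(t-x)-K(t-x)^2$ over $\R$. Then $p+2K(t-x)\in\partial u_{c'}(t)$, and by \eqref{Esuper},
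$$u_c(x)-\delta\le u_{c'}(x)\le u_{c'}(t)-p(t-x)-K(t-x)^2\le u_c(x)+\delta-\tfrac K2(t-x)^2.$$
So $|t-x|\le2\sqrt{\delta/K}$. As $c$ and $c'$ play symmetric roles, the Hausdorff distance between the two full pseudographs is $O(\sqrt\delta)$.

(2) Fix $(x,r)\in\R^2$. The sets
$$\{c:\ \min\partial U_c(x)\le r\}\qquad\text{and}\qquad\{c:\ \max\partial U_c(x)\ge r\}$$
cover $\R$, and they are closed by \eqref{Eclosed} and local boundedness. If $\bx$ calibrates $U_c$ and ends at $x$, then $|x_{-1}-x+\rho(c)|\le1$. By (S3), its momentum $\partial_2S(x_{-1},x)\in\partial U_c(x)$ tends to $\pm\infty$ as $c\to\pm\infty$. So neither set is empty. As $\R$ is connected, they share a point $c$, and then $r\in\partial U_c(x)$.

(3) We prove this for arbitrary solutions $U$ and $V$, of classes $c$ and $c'$. Suppose that $\max\partial U(x)\ge\min\partial V(x)$ for some $x$. By Lemma \ref{Lcal}, these two numbers are the momenta of sequences $\by$ and $\bz$ that end at $x$ and calibrate $U$ and $V$ respectively. Lemma \ref{Lcross}(b) gives $y_k\le z_k$ for all $k$. Dividing by $k\to-\infty$, we get $\rho(c)\ge\rho(c')$.\qed

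\section{Minimizing sequences and proof of Theorem \ref{Torbits}}\label{Sorbits}

The following proposition and Lemma \ref{Lcal} give the first assertion of Theorem \ref{Torbits} and point (1). The estimate \eqref{Edefect} in its proof is a quantitative form of \cite[Proposition 4.3]{AZ}.

\begin{propos}\label{Pmin}
Every minimizing sequence $\bx$ has a rotation number $\rho_0$. If $[a,b]=\rho^{-1}(\{\rho_0\})$, then
\begin{enumerate}
\item[(i)] the series $\sum_kD_a(x_{k-1},x_k)$ and $\sum_kD_b(x_{k-1},x_k)$ converge;
\item[(ii)] some sequence $(\xi_k)_{k\in\Z}$ calibrates both $U_a$ and $U_b$;
\item[(iii)] $\bx$ calibrates $U_a$ or $U_b$.
\end{enumerate}
\end{propos}

\begin{proof}
By Theorem \ref{Tfill}, $r_0\in\partial U_c(x_0)$ for some $c$. Put $\rho_0=\rho(c)$. Since $U_a\preceq U_c\preceq U_b$, we have $\min\partial U_a(x_0)\le r_0\le\max\partial U_b(x_0)$. Lemmas \ref{Lcal} and \ref{Lcross}(b) give a sequence $\by$ calibrating $U_b$ and a sequence $\bz$ calibrating $U_a$ such that
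$$y_0=x_0=z_0\qquad\text{and}\qquad\by\le\bx\le\bz.$$
Hence $\bx$ also satisfies \eqref{Erot}. It has rotation number $\rho_0$ and bounded steps, and $z_n-y_n\le2$ for all $n$.

(i) For $n<0$, compare the minimizing segment $(x_n,\dots,x_0)$ with the segment $(x_n,y_{n+1},\dots,y_0)$. The sum of $D_b$ along the latter is $D_b(x_n,y_{n+1})$. Now $D_b(y_n,y_{n+1})=0$, and $D_b$ is Lipschitz on each strip of bounded width around the diagonal. The same applies to $\bz$ and $D_a$. So there is $L$, independent of $n$, such that
\begin{equation}\label{Edefect}
\sum_{n<k\le0}D_b(x_{k-1},x_k)\le L(x_n-y_n),\qquad\sum_{n<k\le0}D_a(x_{k-1},x_k)\le L(z_n-x_n).
\end{equation}
The terms are non-negative and the right-hand sides are at most $2L$.

(ii) The momenta $r_k$ are bounded, because the steps are. So there are integers $n_j\to-\infty$ and $p_j$ such that $(x_{n_j}+p_j,r_{n_j})$ converges. By continuity of $F$ and $F^{-1}$, the limit $\xi_k=\lim_j(x_{n_j+k}+p_j)$ exists for every $k\in\Z$. The terms of both series in (i) tend to $0$, so $(\xi_k)$ calibrates $U_a$ and $U_b$.

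(iii) We claim that $\xi_0-p\notin(y_n,z_n)$ for all $p\in\Z$ and $n\le0$. Indeed, the sequence $w_k=\xi_{k-n}-p$, $k\in\Z$, calibrates both solutions, and $w_n=\xi_0-p$.
\begin{itemize}
\item If $w_0<x_0$, Lemma \ref{Lcross}(a) for $U_b$ gives $w_n<y_n$.
\item If $w_0>x_0$, Lemma \ref{Lcross}(a) for $U_a$ gives $w_n>z_n$.
\item If $w_0=x_0$, then $U'_b(x_0)$ exists by Lemma \ref{Lcal}, since $\bw$ goes on after time $0$. So $\bw$ and $\by$ have the same momentum at time $0$, and $w_n=y_n$.
\end{itemize}
This proves the claim, which implies that
$$\min\big(x_{n_j}-y_{n_j},\,z_{n_j}-x_{n_j}\big)\le|x_{n_j}+p_j-\xi_0|\longrightarrow0.$$
By \eqref{Edefect}, one of the two series in (i) has sum $0$.
\end{proof}

We now fix $\rho_0\in\R$ and $[a,b]=\rho^{-1}(\{\rho_0\})$. The next two subsections prove points (2) and (3). Point (4) follows from (1) and (2): if a point of $f(\{\theta\}\times\R)$ has a minimizing negative orbit with rotation number $\rho_0$, its preimage is $(\theta,a+u'_a(\theta))$ or $(\theta,b+u'_b(\theta))$.

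\subsection{The irrational case}
Let $\mathcal K$ be the set of the terms $\xi_0$ of all sequences $(\xi_k)_{k\in\Z}$ that calibrate both $U_a$ and $U_b$. It is closed, since the momenta of these sequences are bounded. It is not empty, by Proposition \ref{Pmin}(ii) applied to a sequence that calibrates $U_a$.

Let $W=U_b-U_a$. By Lemma \ref{Lcal}, $W'$ exists and vanishes on $\mathcal K$. A Lipschitz function of one variable maps the zero set of its derivative to a set of measure zero, so $W(\mathcal K)$ has measure zero. On the other hand, $\alpha(b)-\alpha(a)=\rho_0(b-a)$. Along a sequence as above, $D_a=D_b=0$ therefore gives
$$\forall k,p\in\Z,\qquad W(\xi_k+p)=W(\xi_0)+(b-a)(k\rho_0+p),$$
and all the points $\xi_k+p$ belong to $\mathcal K$. If $a<b$, then $W(\mathcal K)$ is dense because $\rho_0\notin\Q$, and closed because $W$ is proper. It is then equal to $\R$, a contradiction. Hence $a=b$.

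Let $U$ be any solution of class $b$. For $c>b$, the proof of Theorem \ref{Tfill}(3) gives $U'<U_c'$ almost everywhere, so $U\preceq U_c$. Letting $c\to b$, we see that the periodic function $U_b-U$ is non-decreasing. It is thus constant, which proves point (3).

\subsection{The rational case}
Write $\rho_0=p/q$ with $q>0$. We first show, by approximation from outside $[a,b]$ as in \cite[Section 4.2]{AZ}, that
\begin{equation}\label{Eside}
y_{-q}\le y_0-p\ \text{ if $\by$ calibrates $U_b$},\qquad z_{-q}\ge z_0-p\ \text{ if $\bz$ calibrates $U_a$}.
\end{equation}
Let $\bw$ calibrate $U_c$ with $c>b$. If $w_0<w_{-q}+p$, then Lemma \ref{Lcross}(a) gives $w_k<w_{k-q}+p$ for all $k\le0$. This implies $\rho(c)\le p/q$, which is false. So $w_{-q}\le w_0-p$. Let now $t>y_0$. Letting $c\to b$ in $(*)$, we obtain a sequence $\bw$ that calibrates $U_b$, ends at $t$ and satisfies $w_{-q}\le t-p$. By Lemma \ref{Lcross}(a), $y_{-q}<t-p$, and we let $t\to y_0$. The proof for $U_a$ is symmetric.

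\medskip\noindent{\em Point (2).}
Suppose that $\partial U_a(x)$ meets $\partial U_b(x)$. Let $\bz$ and $\by$ end at $x$ and calibrate $U_a$ and $U_b$, with momenta $\max\partial U_a(x)$ and $\min\partial U_b(x)$ respectively. Then $r(\bz)\ge r(\by)$, while $z_{-q}\ge x-p\ge y_{-q}$ by \eqref{Eside}. Lemma \ref{Lcross}(b) forces $\bz=\by$, and so $y_{-q}=x-p$. By Lemma \ref{Lcal}, $U_a$ and $U_b$ are differentiable at $x-p$ with the same derivative $r$. By periodicity the same holds at $x$, and $F^q(x-p,r)=(x,r)$. Thus $(x,r)$ projects to a point of both pseudographs, whose orbit is periodic and minimizing with rotation number $\rho_0$.

Conversely, along a minimizing periodic orbit with rotation number $\rho_0$, the two convergent series of Proposition \ref{Pmin}(i) have periodic terms. These terms vanish, so the orbit lies in both pseudographs by Lemma \ref{Lcal}.

\medskip\noindent{\em Point (3).}
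Let $U$ be a solution of class $c\in[a,b]$. If $U'(t)$ exists, the negative orbit of $(t,U'(t))$ is minimizing with rotation number $\rho_0$. By point (1),
$$U'(t)\in\partial U_a(t)\cup\partial U_b(t).$$
Fix $x$ where $U'(x)$ exists. If $U'(x)$ belongs to both intervals, we conclude by point (2). Otherwise, suppose for instance that $U'(x)\notin\partial U_a(x)$. The graph of $\partial U_a$ is closed and $U'$ is continuous on its domain. So $U'(t)\notin\partial U_a(t)$ for $t$ near $x$, and $U'=U'_b$ almost everywhere near $x$. The Lipschitz function $U-U_b$ is then constant near $x$. Hence $U_b'(x)$ exists and equals $U'(x)$. This completes the proof of Theorem \ref{Torbits}.\qed

\begin{thebibliography}{99}

\bibitem{AZ0} M.-C. Arnaud and M. Zavidovique, \emph{On the transversal dependence of weak K.A.M. solutions for symplectic twist maps}, arXiv:1809.02372.

\bibitem{AZ} M.-C. Arnaud and M. Zavidovique, \emph{Weak K.A.M. solutions and minimizing orbits of twist maps}, arXiv:2209.11544. (Statement numbers refer to the arXiv version.)

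\bibitem{ALD} S. Aubry and P. Y. Le Daeron, \emph{The discrete Frenkel--Kontorova model and its extensions. I}, Phys. D \textbf{8} (1983), 381--422.

\bibitem{Ban} V. Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported \textbf{1} (1988), 1--56.

\bibitem{Ban2} V. Bangert, \emph{Geodesic rays, Busemann functions and monotone twist maps}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 49--63.

\bibitem{Be} P. Bernard, \emph{Connecting orbits of time dependent Lagrangian systems}, Ann. Inst. Fourier \textbf{52} (2002), 1533--1568.

\bibitem{CT} M. G. Crandall and L. Tartar, \emph{Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. \textbf{78} (1980), 385--390.

\bibitem{Da} A.-L. Dalibard, \emph{Long time behaviour of viscous scalar conservation laws}, arXiv:0812.1627.

\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga and M. Zavidovique, \emph{Convergence of the solutions of the discounted equation: the discrete case}, Math. Z. \textbf{284} (2016), 1021--1034.

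\bibitem{DS} J. Du and X. Su, \emph{Singular dynamics for discrete weak K.A.M. solutions of exact twist maps}, arXiv:2403.01141.

\bibitem{Fa} A. Fathi, \emph{Th\'eor\`eme KAM faible et th\'eorie de Mather sur les syst\`emes lagrangiens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 1043--1046.

\bibitem{GT} E. Garibaldi and Ph. Thieullen, \emph{Minimizing orbits in the discrete Aubry--Mather model}, Nonlinearity \textbf{24} (2011), 563--611.

\bibitem{KO} Y. Katznelson and D. S. Ornstein, \emph{Twist maps and Aubry--Mather sets}, in Lipa's legacy, Contemp. Math. \textbf{211}, Amer. Math. Soc., 1997, 343--357.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem{Mas} D. Massart, \emph{Differentiability of Mather's beta function in low dimensions}, arXiv:0909.3371.

\bibitem{Mat1} J. N. Mather, \emph{Existence of quasi-periodic orbits for twist homeomorphisms of the annulus}, Topology \textbf{21} (1982), 457--467.

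\bibitem{Mat2} J. N. Mather, \emph{Differentiability of the minimal average action as a function of the rotation number}, Bol. Soc. Brasil. Mat. \textbf{21} (1990), 59--70.

\bibitem{Za} M. Zavidovique, \emph{Discrete and continuous weak KAM theory: an introduction through examples and its applications to twist maps}, arXiv:2308.06356.

\bibitem{Zh} J. Zhang, \emph{Global behaviors of weak KAM solutions for exact symplectic twist maps}, arXiv:2004.02078.

\end{thebibliography}

\end{document}
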